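\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{mainremark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HS}{\mathbb{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\tr}{\operatorname{tr}}
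\newcommand{\den}{\operatorname{den}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\rT}{\,{}^{\mathrm t}\!}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Poincar\'e series attached to products of harmonic\\ Siegel-Maass forms are not almost holomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent
\textbf{Abstract:}
We consider Siegel-Poincar\'e series that average the product of a Fourier term of a real-analytic Eisenstein series and a holomorphic Fourier term. In every degree we find the exact range of absolute convergence. Throughout this range, the series is almost holomorphic if and only if the averaged product is. Otherwise it is not even finite under the center of the enveloping algebra, and in particular it does not vanish. This corrects a theorem of Bringmann, Richter, and Westerholt-Raum: their series of degree~$2$ are never almost holomorphic. We show that each of them involves infinitely many cuspidal representations with a wall and a non-integral Harish-Chandra parameter. All results are unconditional.
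\\[.4em]
\textbf{Keywords:} almost holomorphic modular forms, Siegel-Poincar\'e series, invariant differential operators.
\\
\textbf{MSC Primary:} 11F46. \textbf{MSC Secondary:} 11F37, 11F70, 11F72.
\par}

\bigskip

\noindent
Almost holomorphic modular forms, in the sense of Shimura~\cite{Sh87}, are polynomials in the entries of $\Im(Z)^{-1}$ with holomorphic coefficients. A convergent average of an almost holomorphic function over the modular group is such a form. It is natural to ask whether the average can be almost holomorphic when the function is not.

Bringmann, Richter, and Westerholt-Raum~\cite{BRW} studied this question for the series
\[
 \bbP^{(2)}_{k,\ell;T,T'}=\sum_M\big(\Psi_k(T;Z)\,\Phi_\ell(T';Z)\big)\big|_{k+\ell}\,M
\]
of degree~$2$. Here $k,\ell>0$ are even, $T,T'$ are positive definite, $\Psi_k$ is a Fourier term of a harmonic Siegel-Maass form, and $\Phi_\ell(T';Z)=e^{2\pi i\tr(T'Z)}$. They show that $\Psi_k\Phi_\ell$ is not almost holomorphic. They also show that the series converges for $\ell\ge6+2b_0-k$, with an unspecified exponent $b_0$, and that it is nonzero for sufficiently large~$\ell$. Their main theorem asserts that it is almost holomorphic, assuming the generalized Ramanujan conjecture for~$\GL_4$.

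We prove that this conclusion fails for every choice of the parameters, and we give the correct statement in all degrees. Let $n\ge1$, $\rho:=\frac{n+1}2$, $G:=\Sp_n(\RR)$, and $\Gamma:=\Sp_n(\ZZ)$. Let $\Delta\subset\Gamma$ be the group of translations, and $\cZ$ the center of the complexified enveloping algebra of~$G$. Write $Z=X+iY$ for a point of the Siegel upper half space~$\HS$, and $e(A):=e^{2\pi i\tr A}$. Fix positive definite, half-integral $n\times n$ matrices $T$ and~$T'$. The $T$-th Fourier term of Maass' Eisenstein series of type $(\alpha,\beta)$, normalized to weight $k=\alpha-\beta$, is a multiple of
\[
 \Psi_{\alpha,\beta}(T;Z):=\det(TY)^\beta\,e(TX)\int_{W\pm T>0}\det(W+T)^{\alpha-\rho}\det(W-T)^{\beta-\rho}\,e^{-2\pi\tr(YW)}\,dW .
\]
Set
\[
 \bbP:=\sum_{M\in\Delta\backslash\Gamma}\big(\Psi_{\alpha,\beta}(T;Z)\,e(T'Z)\big)\big|_{k+\ell}\,M .
\]
The series $\bbP^{(2)}_{k,\ell;T,T'}$ is the case $n=2$, $(\alpha,\beta)=(k+1,1)$.

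\begin{maintheorem}\label{thm:I}
Let $\alpha,\beta>\frac{n-1}2$ be real numbers with $\alpha+\beta>n$ and $k:=\alpha-\beta\in\ZZ$. Let $\ell$ be an integer such that $k+\ell$ is even.
\begin{enumerate}
\item[(1)] If $\ell>\alpha+\beta+n-1$, then $\bbP$ converges absolutely and locally uniformly to a real-analytic function, and $\det(Y)^{(k+\ell)/2}\,\bbP$ is bounded. For all other $\ell$, it converges absolutely at no point.
\item[(2)] If $\ell>\alpha+\beta+n-1$, then the following are equivalent:
\begin{enumerate}
\item[(i)] $\alpha-\frac{n+1}2$ is a nonnegative integer;
\item[(ii)] $\Psi_{\alpha,\beta}(T;Z)\,e(T'Z)$ is almost holomorphic;
\item[(iii)] $\bbP$ is almost holomorphic;
\item[(iv)] $\bbP$ is $\cZ$-finite.
\end{enumerate}
\end{enumerate}
In particular, $\bbP^{(2)}_{k,\ell;T,T'}$ converges absolutely if and only if $\ell\ge k+4$. For all such $\ell$ and all $T,T'$, it is nonzero and not almost holomorphic.
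\end{maintheorem}

One might hope that the failure is caused by Eisenstein series alone, so that the cuspidal projection is still almost holomorphic. Our second theorem rules this out and describes the representations that occur. Let $\cL$ be Maass' scalar lowering operator, which has order~$n$ and lowers the weight by~$2$. We normalize Harish-Chandra parameters so that holomorphic forms of weight $w$ have parameter $(w-1,\dots,w-n)$.

\begin{maintheorem}\label{thm:II}
Let $n=2$, let $k\ge2$ and $\ell\ge k+4$ be even, and let $\bbP=\bbP^{(2)}_{k,\ell;T,T'}$.
\begin{enumerate}
\item[(1)] We have $\cL^{k+1}\bbP=0$ and $\cL^k\bbP\ne0$. Every irreducible subrepresentation of $L^2(\Gamma\backslash G)$ that is not orthogonal to $\bbP$ has a Harish-Chandra parameter $(s_1,s_2)$ with
\[
 s_1\in\{\ell-k-1,\ \ell-k+1,\ \dots,\ \ell+k-1\}.
\]
\item[(2)] For an unbounded set of real numbers $t$, the series $\bbP$ has a nonzero component in a cuspidal representation with Harish-Chandra parameter $(\ell-k-1,it)$ that has a scalar $K$-type and a vertical wall. In particular, the cuspidal projection of $\bbP$ is not almost holomorphic.
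\end{enumerate}
\end{maintheorem}

\begin{mainremark}
(1) These results are no evidence against the Ramanujan conjecture. The argument of~\cite{BRW} breaks down at a local step that does not use it; see Section~\ref{ssec:walls}.

(2) Lemma~\ref{la:size}, applied with $Y=\epsilon I$ and $\epsilon\to0$, shows that the exponent $b_0$ of~\cite{BRW} is at least $2k-1$. The range of convergence obtained there is thus contained in $\ell\ge3k+4$.

(3) If (i) fails, then $\bbP\ne0$ for all indices. For holomorphic Poincar\'e series the corresponding question includes Lehmer's problem; see~\cite{JZ} for recent results in large weight.
\end{mainremark}

Our method is to treat $U=(4\pi Y)^{-1}$ as an independent variable and to apply elements of $\cZ$ that concentrate the averaged function at $U=0$. In the limit only the parabolic terms of the Poincar\'e series survive. This resembles the argument of Kowalski, Saha, and Tsimerman~\cite{KST} used in~\cite{BRW}, but our weight stays fixed. The central elements generalize Selberg's recursion~\cite{Se}. In degree~$2$ they are Maurischat's operators~$D_+$~\cite{Mau}, and operators of this kind also occur in Bernstein identities for Berezin kernels~\cite{FP}. The idea of removing the continuous spectrum by an operator that annihilates Eisenstein series is taken from Lindenstrauss and Venkatesh~\cite{LV}.

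Section~\ref{sec:elliptic} illustrates the method in degree~$1$, and Section~\ref{sec:operators} provides the differential operators. In Section~\ref{sec:poincare} we treat convergence. Section~\ref{sec:concentration} contains the limit formula, from which we deduce both theorems in Section~\ref{sec:modules}.

\section{The elliptic case}\label{sec:elliptic}

This section is an illustration and is not used later. Let $\tau=x+iy$, $u=(4\pi y)^{-1}$, and $\theta=u\partial_u$. For $a,b>0$ and positive integers $t,t'$, consider $e((t+t')\tau)\,\phi_{a,b}(u)$ in weight $w=\ell+1-a-b$, where
\[
 \phi_{a,b}(u)=\frac1{\Gamma(b)}\int_0^\infty(1+uv)^{-a}e^{-tv}v^{b-1}\,dv .
\]
The Laplace operator acts on the second factor as $D=\theta^2+(1-w)\theta+(t+t')\partial_u$. The relations $(\theta+a)\phi_{a,b}=a\phi_{a+1,b}$, $(\theta+b)\phi_{a,b}=bt\phi_{a,b+1}$, and $\partial_u\phi_{a,b}=-ab\phi_{a+1,b+1}$ give
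\[
 \frac{a(a+w-1)-D}{a\ell}\,\phi_{a,b}=\phi_{a+1,b}+\frac{bt'}{\ell}\,\phi_{a+1,b+1},
\]
and by induction
\[
 \prod_{j=0}^{N-1}\frac{(a+j)(a+j+w-1)-D}{(a+j)(\ell+j)}\ \phi_{a,b}
 =\sum_{j=0}^N\binom Nj\frac{(b)_j}{(\ell)_j}\,t'^{\,j}\,\phi_{a+N,b+j}.
\]
On a finite dimensional $D$-stable space, the operator on the left grows polynomially in~$N$. The right-hand side grows exponentially at $u=0$. After division by its value there, it tends to zero at every $u>0$. We will show that the exponential growth survives the summation over~$\Gamma$.

\section{Differential operators on the Siegel upper half space}\label{sec:operators}

We write $A[B]=\rT BAB$, and $\|A\|$ for the operator norm. For a symmetric matrix variable, set $\partial_U=\big(\frac12(1+\delta_{ij})\,\partial/\partial u_{ij}\big)$. Let $\Gamma_n$ be the gamma function of the cone of positive definite matrices. Cayley's identity reads
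\begin{equation}\label{eq:cayley}
 \det(-\partial_U)\det(U)^{-a}=\langle a\rangle\det(U)^{-a-1},\qquad
 \langle a\rangle:=\prod_{i=0}^{n-1}\Big(a-\frac i2\Big)=\frac{\Gamma_n(a+1)}{\Gamma_n(a)} .
\end{equation}
For $M=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in G$, put $J=CZ+D$ and $M\bullet Z=(AZ+B)J^{-1}$. The slash action is $(F|_wM)(Z)=\det(J)^{-w}F(M\bullet Z)$. We abbreviate $Y_M=\Im(M\bullet Z)$, so that $Y_M^{-1}=JY^{-1}\rT\bar J$ and $\det Y_M=\det Y\,|\det J|^{-2}$.

\subsection{Almost holomorphic functions}

Put $U_Z=(4\pi Y)^{-1}$. In the coordinates $Z$ and $U=U_Z$ we have $\partial_U=8\pi i\,Y\rT(Y\partial_{\bar Z})$, a multiple of the matrix-valued lowering operator of~\cite{BRW}. A function is \emph{almost holomorphic} if some tensor power of $\partial_U$ annihilates it.

We also let $U$ vary independently of $Z$. The group $G$ acts holomorphically on $\HS\times\Sym_n(\CC)$ by
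\begin{equation}\label{eq:action}
 (Z,U)\longmapsto(M\bullet Z,\,U_M),\qquad U_M:=JU\rT J+\tfrac1{2\pi i}\,J\rT C ,
\end{equation}
and $U_M-U_{M\bullet Z}=J(U-U_Z)\rT J$. Since $Y_M^{1/2}JY^{-1/2}$ is unitary, the function
\[
 r(Z,U):=\big\|U_Z^{-1/2}\,U\,U_Z^{-1/2}-I\big\|
\]
is $G$-invariant. Let $\cD$ be the domain $r<1$. It is connected, and it contains $\HS$ as the maximal totally real submanifold $U=U_Z$. A holomorphic function on $\cD$ is therefore determined by its restriction to~$\HS$.

\subsection{Invariant differential operators}

Maass' operators~\cite{Ma}
\[
 \cL:=\det(-\partial_U),\qquad
 \cR_w:=\det(Y)^{\rho-1-w}\det\big(\tfrac1{2\pi i}\partial_Z\big)\det(Y)^{w+1-\rho}
\]
are covariant from weight $w$ to weights $w-2$ and $w+2$, respectively. Here $\partial_Z$ is taken with $\bar Z$ fixed.

Let $K$ be the stabilizer of $iI$, and $\frakg=\mathfrak k\oplus\frakp^+\oplus\frakp^-$ the complexified Lie algebra of~$G$. We identify a function $F$ of weight $w$ with the function $g\mapsto(F|_wg)(iI)$ on~$G$. Then $\partial_U$ corresponds to $\frakp^-$, and $\cL$ to the determinant in $\cU(\frakp^-)$. The algebra $\cZ$ acts by differential operators that commute with $\cL$ and with the slash action.

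\begin{lemma}\label{la:finite}
Almost holomorphic functions are $\cZ$-finite.
\end{lemma}
\begin{proof}
If $F$ is almost holomorphic, then $E=\cU(\frakp^-)F$ is finite dimensional and $K$-stable. Hence the center of $K$ has finite dimensional eigenspaces on $\cU(\frakg)F=\cU(\frakp^+)E$. One of them contains $\cZ F$.
\end{proof}

We recall the Harish-Chandra isomorphism in weight $w$; see~\cite{Sh90}. Let $Y_i$ be the upper left $i\times i$ block of $Y$, and set
\[
 p_\sigma:=\prod_{i=1}^n\Big(\frac{\det Y_i}{\det Y_{i-1}}\Big)^{\sigma_i},\qquad s_i:=2\sigma_i+w-i .
\]
An invariant differential operator is determined by its eigenvalue on $p_\sigma$. This eigenvalue is a symmetric polynomial in $s_1^2,\dots,s_n^2$, whose degree in $s$ is the order of the operator. For elements of $\cZ$ it is the Harish-Chandra image. For $z\in\CC$, let $H(z)\in\cZ$ be the element with image
\[
 \prod_{i=1}^n\tfrac14\big(z^2-s_i^2\big).
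\]
The formula $\det(\partial_Y)p_\sigma=\prod_i\big(\sigma_i+\frac{n-i}2\big)p_{\sigma-1}$ of \cite[Ch.~VII]{FK}, applied in $Y$ and in $Y^{-1}$, gives
\[
 \cL p_\sigma=(4\pi)^n\prod_i\tfrac12(s_i-w+1)\,p_{\sigma+1},\qquad
 \cR_{w-2}\,p_{\sigma+1}=(-4\pi)^{-n}\prod_i\tfrac12(s_i+w-1)\,p_\sigma .
\]
Consequently,
\begin{equation}\label{eq:RL}
 \cR_{w-2}\,\cL=H(w-1)\qquad\text{in weight }w .
\end{equation}

\begin{proposition}\label{prop:shift}
For $a\in\CC$ and holomorphic $f:\HS\to\CC$, we have in weight $w$
\[
 H(2a+w-n)\big(\det(U)^{-a}f\big)=\langle a\rangle\,\det(U)^{-a-1}\det\big(\tfrac1{2\pi i}\partial_Z\big)f .
\]
\end{proposition}
\begin{proof}
Write $z=2a+w-n$. Both sides are differential operators in $f$, so it suffices to take $f=e(AZ)$ with $A\in\Sym_n(\RR)$. For fixed $Z$, the difference of the two sides is then $q(A)e(AZ)$ with a polynomial~$q$.

We claim that $\deg q<n$. By~\eqref{eq:RL}, the invariant operator $H(z)-\cR_{w-2}\cL$ has order less than $2n$. At the origin of the bounded model, invariance under the center of $K$ forces each of its terms to contain equally many holomorphic and antiholomorphic derivatives. Its order in $\partial_Z$ is therefore less than $n$ at one point, and by invariance everywhere. On the other hand, \eqref{eq:cayley} shows that $e(-AZ)\,\cR_{w-2}\cL\big(\det(U)^{-a}e(AZ)\big)$ equals $\langle a\rangle\det(U)^{-a-1}\det A$ up to terms of degree less than $n$ in~$A$. This proves the claim.

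Next, $q(A)=0$ for singular $A$. By $\GL_n(\RR)$-covariance we may assume that the last row and column of $A$ vanish. Then $\det(U)^{-a}e(AZ)$ is the product of $(\det Y/\det Y_{n-1})^a$ and a function of the upper left block $Z_{n-1}$. It is thus left invariant under the unipotent radical of the parabolic subgroup with Levi factor $\GL_1\times\Sp_{n-1}$, and it transforms under $\GL_1(\RR)^+$ like $p_\sigma$ with $\sigma_n=a$. The Harish-Chandra homomorphism factors through this Levi factor. So $H(z)$ acts on our function through the specialization $s_n=z$ of its image, which is zero.

If $A$ has distinct eigenvalues, then $t\mapsto q(A-tI)$ has degree less than $n$ and has $n$ zeros. Hence $q=0$.
\end{proof}

\section{Siegel-Poincar\'e series}\label{sec:poincare}

\subsection{Terms of Fourier series}

For $a,b>\rho-1$ and $U>0$, consider the following measures on positive definite matrices:
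\[
 d\gamma_{a,U}(\Xi):=\frac{\det(\Xi)^{a-\rho}\,e^{-\tr(U^{-1}\Xi)}}{\Gamma_n(a)\det(U)^a}\,d\Xi,\qquad
 d\mu_b(V):=\frac{\det(V)^{b-\rho}}{\Gamma_n(b)}\,dV .
\]
The first is a probability measure, and
\begin{equation}\label{eq:laplace}
 \int e^{-\tr(\Xi V)}\,d\gamma_{a,U}(\Xi)=\det(I+UV)^{-a},\qquad
 \int e^{-\tr(\Xi V)}\,d\mu_b(V)=\det(\Xi)^{-b}.
\end{equation}
The second formula also holds for $b=\frac12$, if $\mu_{1/2}$ denotes the image of the measure $\pi^{-n/2}dv$ on $\RR^n$ under $v\mapsto v\rT v$. For $a>\rho-1$ and any $b\in\CC$, define
\[
 \phi_{a,b}(U):=\int\det(T+\Xi)^{-b}\,d\gamma_{a,U}(\Xi).
\]
Put $S:=T+T'$. The substitution $W=T+2\Xi$ shows that, with a constant $c>0$,
\begin{equation}\label{eq:seed}
 \Psi_{\alpha,\beta}(T;Z)\,e(T'Z)=c\,e(SZ)\,\phi_{a,b}(U_Z),\qquad a=\beta,\quad b=\rho-\alpha .
\end{equation}
The hypotheses of Theorem~\ref{thm:I} become $b<1$ and
\begin{equation}\label{eq:standing}
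 a>\rho-1,\qquad a-b>\rho-1,\qquad w:=\ell+\rho-a-b\in2\ZZ .
\end{equation}
The condition $\ell>\alpha+\beta+n-1$ becomes $\frac w2+b>n$. We call a real pair $(a,b)$ \emph{admissible} if it satisfies \eqref{eq:standing} and $\frac w2+b>n$; we do not require $b<1$. In that case $\ell>2n-1$, and $(a+1,b+1)$ is admissible with the same $\ell$ and with weight $w-2$.

For $b>\rho-1$ we have $\phi_{a,b}(U)=\int\det(I+UV)^{-a}e^{-\tr(TV)}d\mu_b(V)$. Together with~\eqref{eq:cayley}, this gives
\begin{equation}\label{eq:lower}
 \cL\,\phi_{a,b}=\langle a\rangle\langle b\rangle\,\phi_{a+1,b+1}.
\end{equation}
Both sides are entire in $b$, so \eqref{eq:lower} holds for all~$b$.

\begin{lemma}\label{la:size}
Let $a>\rho-1$ and $a-b>\rho-1$. Then $\phi_{a,b}(U)\asymp\det(I+U)^{-b}$ for $U>0$. If $b>0$, then $\phi_{a+N,b}(U)\ll\det(I+NU)^{-b}$, uniformly in $U>0$ and $N\ge1$.
\end{lemma}
\begin{proof}
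Uniformly in $a$, we have $\phi_{a,b}(U)\asymp\int\det(I+UW)^{-b}\,d\gamma_{a,I}(W)$. For $A,B>0$, comparing traces of exterior powers gives $\det(I+AB)\le\det(I+A)\det(I+B)$. Hence
\[
 \det(I+U)\det(I+W^{-1})^{-1}\le\det(I+UW)\le\det(I+U)\det(I+W).
\]
The functions $\det(I+W)^{-b}$ and $\det(I+W^{-1})^b$ are $\gamma_{a,I}$-integrable, the latter because $a-b>\rho-1$. This proves the first claim. For the second, apply the left inequality to $NU$ and $W/N$, and note that
\begin{align*}
 \int\det(I+NW^{-1})^b\,d\gamma_{a+N,I}
 &=\frac{\Gamma_n(a+N-b)}{\Gamma_n(a+N)}\int\det(NI+W)^b\,d\gamma_{a+N-b,I}\\
 &\ll N^{-nb}\int(N+\tr W)^{nb}\,d\gamma_{a+N-b,I}.
\end{align*}
This is bounded, since $\tr W$ has the gamma distribution with parameter $n(a+N-b)$.
\end{proof}

\subsection{Convergence}

We have $Y_M^{-1}=Y[\rT C]+Y^{-1}[X\rT C+\rT D]$. So for $Z,Z'$ in a compact set,
\begin{equation}\label{eq:compare}
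 Y_M(Z)\asymp Y_M(Z')\quad\text{as quadratic forms, uniformly in }M .
\end{equation}

\begin{lemma}\label{la:majorant}
Let $c>0$ and $\Sigma_{\sigma,c}(Z):=\sum_{M\in\Delta\backslash\Gamma}\det(Y_M)^\sigma e^{-c\tr Y_M}$. If $\sigma>n$, this series converges locally uniformly and is bounded on $\HS$. If $\sigma\le n$, it diverges at every point.
\end{lemma}
\begin{proof}
Let $d^*Z=\det(Y)^{-n-1}dX\,dY$, and let $h(Z,Z')=\det(YY')\,|\det(Z-\bar Z')|^{-2}$. Both are $G$-invariant. For $\sigma>n$ the integral $\int_\HS h(Z,Z')^\sigma d^*Z'$ is independent of $Z$, and it is finite: in the bounded model it is a multiple of $\int\det(I-W\bar W)^{\sigma-n-1}dW$.

Choose representatives $M$ for which $\Re(M\bullet Z)$ has entries in $[0,1)$. Let $\mathcal B$ be a small ball in the interior of a fundamental domain. Then $\det(Y_M)^\sigma e^{-c\tr Y_M}\ll h(M\bullet Z,Z')^\sigma$ for $Z'\in\mathcal B$, and therefore
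\[
 \Sigma_{\sigma,c}(Z)\ll\sum_{M\in\Gamma}\int_{\mathcal B}h(Z,M^{-1}\bullet Z')^\sigma\,d^*Z'\le2\int_\HS h(Z,Z')^\sigma\,d^*Z' .
\]
Local uniformity follows from~\eqref{eq:compare}.

Now let $\sigma\le n$ and $0<\epsilon<1$. Let $\mathcal C$ be the set of $Z$ such that $Y[x]+Y^{-1}[Xx+y]\ge\epsilon$ for all nonzero $(x,y)\in\ZZ^{2n}$. It is $\Gamma$-invariant, and compact modulo $\Gamma$ by reduction theory. Fix $Y\le I$. Vectors with $x=0$ satisfy the inequality. For $x\ne0$, the map $X\mapsto Xx$ from $\Sym_n(\RR/\ZZ)$ to $(\RR/\ZZ)^n$ is a surjective homomorphism. The set of $X$ modulo $1$ with $X+iY\notin\mathcal C$ thus has measure at most
\[
 \#\{x\in\ZZ^n:Y[x]<1\}\cdot\operatorname{vol}\{y\in\RR^n:Y^{-1}[y]<\epsilon\}\ll\epsilon^{n/2}.
\]
Choose $\epsilon$ so that this is less than $\frac12$. Unfolding gives
\[
 \int_{\Gamma\backslash\mathcal C}\ \sum_{M:\,Y_M\le I}\det(Y_M)^\sigma\,d^*Z\gg\int_{0<Y\le I}\det(Y)^{\sigma-n-1}\,dY=\infty .
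\]
For any fixed $Z_0$, the integrand on the left is $\ll\Sigma_{\sigma,c}(Z_0)$ by~\eqref{eq:compare}. Hence $\Sigma_{\sigma,c}(Z_0)=\infty$.
\end{proof}

\begin{proposition}\label{prop:extension}
Let $(a,b)$ be admissible and $a'\ge a$. Let $\phi(U)=\int g\,d\gamma_{a',U}$, where $g$ is continuous and $g(\Xi)\ll\det(T+\Xi)^{-b}$. This integral is holomorphic for $\Re U>0$, and
\[
 \cP(\phi)(Z,U):=\sum_{M\in\Delta\backslash\Gamma}\det(J)^{-w}\,e\big(S\,(M\bullet Z)\big)\,\phi(U_M)
\]
converges absolutely and locally uniformly on $\cD$. Moreover,
\begin{equation}\label{eq:growth}
 \det(Y)^{w/2}\,\cP(\phi)(Z,U)\ll\big(1-r(Z,U)\big)^{-na'} .
\end{equation}
\end{proposition}
\begin{proof}
Holomorphy is clear, since $\Re U>0$ is equivalent to $\Re(U^{-1})>0$. If $E$ is symmetric and $\|E\|=r<1$, then $\Re\big((I+E)^{-1}\big)\ge\frac12I$ and $|\det(I+E)|\ge(1-r)^n$. On $\cD$ we therefore have $|\phi(U)|\ll(1-r)^{-na'}\phi_{a',b}(2U_Z)$. Lemma~\ref{la:size} yields, for some $c>0$,
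\[
 \det(Y)^{w/2}\,|e(SZ)\phi(U)|\ll(1-r)^{-na'}\det(Y)^{w/2+b}e^{-c\tr Y}.
\]
As $r$ is $G$-invariant, the assertions follow from Lemma~\ref{la:majorant}.
\end{proof}

In particular, these series may be differentiated termwise. We write $P_{a,b}:=\cP(\phi_{a,b})$. By~\eqref{eq:lower},
\begin{equation}\label{eq:lowerP}
 \cL\,P_{a,b}=\langle a\rangle\langle b\rangle\,P_{a+1,b+1}.
\end{equation}

\subsection{Convergence at the boundary}

We also need estimates that persist as $U\to0$. The cosets $\Delta M$ correspond to the coprime symmetric pairs $(C,D)$. If $C$ has rank $j\ge1$, then by \cite[\S11]{Ma}
\begin{equation}\label{eq:pairs}
 C=A\diag(C_1,0)\rT B,\qquad D=A\diag(D_1,I)\,B^{-1},\qquad A,B\in\GL_n(\ZZ),
\end{equation}
where $(C_1,D_1)$ is a coprime symmetric pair of size $j$ with $\det C_1\ne0$. Let $Q$ consist of the first $j$ columns of $B$, and put $R=C_1^{-1}D_1$. The left $\GL_n(\ZZ)$-classes of pairs of rank $j$ are parametrized by $R\in\Sym_j(\QQ)$ and by the primitive matrix $Q$ modulo $\GL_j(\ZZ)$. The number $\den(R):=|\det C_1|$ depends only on $R$ modulo~$1$, and
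\[
 |\det J|=\den(R)\,|\det(Z[Q]+R)| .
\]

\begin{lemma}\label{la:boundary}
Fix $Z\in\HS$.
\begin{enumerate}
\item[(1)] For $M\in\Gamma$ with $C\ne0$, we have $\|J\rT C\|\gg\max\big(1,|\det J|^{1/n}\big)$.
\item[(2)] If $w>2n-1$ and $c>0$, then $\displaystyle\sum_{M\in\Delta\backslash\Gamma}|\det J|^{-w}e^{-c\tr Y_M}\det(I+C\rT C)^{-1/2}<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $\|J\rT C\|\ge\|CY\rT C\|\gg1$. By~\eqref{eq:pairs},
\[
 J\rT C=A\diag\big(C_1(Z[Q]+R)\rT C_1,\,0\big)\rT A .
\]
Some $j\times j$ minor of this matrix is a nonzero integral multiple of $\det J$. Hence $|\det J|\le\|J\rT C\|^j$.

(2) By~\eqref{eq:compare} we may take $Z=iI$. Let $\mathcal B$ be a small ball in the interior of Minkowski's reduction domain on which $\Xi\le cI$. For $\lambda>\frac{n-1}2$ and all $Y'>0$,
\begin{equation}\label{eq:unimodular}
 \sum_{A\in\GL_n(\ZZ)}e^{-c\tr Y'[A]}
 \ll\sum_A\int_{\mathcal B}\det(\Xi)^{\lambda-\rho}e^{-\tr(Y'A\Xi\rT A)}\,d\Xi
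 \le2\,\Gamma_n(\lambda)\det(Y')^{-\lambda}.
\end{equation}
This settles the terms with $C=0$. Choose $\lambda$ so that $\tau:=w-2\lambda>n$.

If $C$ has rank $j\ge1$, then its $j\times j$ minors are divisible by $\den(R)$. So $\det(I+C\rT C)\ge\den(R)^2$ by the Cauchy-Binet formula. We sum over each left $\GL_n(\ZZ)$-class by means of~\eqref{eq:unimodular}, and find that the terms of rank $j$ contribute
\[
 \ll\sum_Q\sum_R\den(R)^{-\tau-1}\,|\det(i\rT QQ+R)|^{-\tau}.
\]
We may take $\rT QQ$ to be reduced, so that $\rT QQ\gg I$. The last factor then changes by a bounded factor under bounded shifts of $R$. Its sum over a class of $R$ modulo $1$ is therefore
\[
 \ll\int_{\Sym_j(\RR)}|\det(i\rT QQ+X)|^{-\tau}\,dX\ll\det(\rT QQ)^{\frac{j+1}2-\tau},
\]
where the integral converges because $\tau>j$. Siegel's series $\sum_{R\bmod1}\den(R)^{-x}$ converges for $x>j+1$, and Koecher's series $\sum_Q\det(\rT QQ)^{-x}$ converges for $x>\frac n2$; see~\cite{Ma}. We have $\tau+1>j+1$, and $\tau-\frac{j+1}2>\frac n2$ if $j<n$. If $j=n$, there is only one~$Q$.
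\end{proof}

\section{Concentration at the boundary}\label{sec:concentration}

Throughout this section $(a,b)$ is admissible. For $N\ge0$, define
\begin{equation}\label{eq:KN}
 \cK_N:=\prod_{j=0}^{N-1}\frac{H(2a+2j+w-n)}{\langle a+j\rangle\langle\ell+j\rangle}\ \in\ \cZ .
\end{equation}

\subsection{An exact formula}

We use standard facts on zonal polynomials from \cite[Ch.~7]{Mu} and \cite[Ch.~XI]{FK}. For a partition $\kappa$ with at most $n$ parts, let $C_\kappa$ be the zonal polynomial, a symmetric polynomial in the eigenvalues of its argument. On positive semidefinite matrices it is a positive multiple of the $\mathrm O(n)$-average of $p_\kappa$, so it is nonnegative and increasing there. With $(b)_\kappa=\prod_i\big(b-\frac{i-1}2\big)_{\kappa_i}$, we have for all $b\in\CC$
\begin{equation}\label{eq:zonal}
 C_\kappa(-T'\partial_\Xi)\det(\Xi)^{-b}=(b)_\kappa\det(\Xi)^{-b}\,C_\kappa(T'\Xi^{-1}).
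\end{equation}
For large $b$ this is the formula for the Laplace transform of $C_\kappa(T'V)\,d\mu_b(V)$, and it extends by analytic continuation. The entire function ${}_1F_1(x;y;A)=\sum_\kappa\frac{(x)_\kappa}{(y)_\kappa}\frac{C_\kappa(A)}{|\kappa|!}$ satisfies Kummer's relation ${}_1F_1(x;y;A)=e^{\tr A}\,{}_1F_1(y-x;y;-A)$.

The numbers $c_{N,\kappa}:=(-1)^{|\kappa|}(-N)_\kappa/|\kappa|!$ are nonnegative and vanish for $\kappa_1>N$. They satisfy $\sum_\kappa c_{N,\kappa}C_\kappa(A)=\det(I+A)^N$. Set
\begin{align}
 \Lambda_N(V)&:={}_1F_1(-N;\ell;-T'V)=\sum_\kappa\frac{c_{N,\kappa}}{(\ell)_\kappa}\,C_\kappa(T'V),\notag\\
 g_N(\Xi)&:=\Lambda_N(-\partial_\Xi)\det(\Xi)^{-b}=\det(\Xi)^{-b}\sum_\kappa c_{N,\kappa}\frac{(b)_\kappa}{(\ell)_\kappa}\,C_\kappa(T'\Xi^{-1}).\label{eq:gN}
\end{align}
Since $\ell>\rho-1$, we have $(\ell)_\kappa>0$, and so $\Lambda_N(V)\ge1$ for $V\ge0$.

\begin{proposition}\label{prop:exact}
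In weight $w$, we have
\[
 \cK_N\big(e(SZ)\,\phi_{a,b}(U)\big)=e(SZ)\int g_N(T+\Xi)\,d\gamma_{a+N,U}(\Xi).
\]
\end{proposition}
\begin{proof}
Keep $a$, $w$, and $N$ fixed, and let $\alpha=\rho-b$ vary, with $\ell=w+a-\alpha$. Both sides are meromorphic in $\alpha$ and regular at the given value. We may thus assume that $\alpha$ is real and large, and that $2\ell\notin\ZZ$.

Put $\zeta=-2\pi iZ$. Then $\frac1{2\pi i}\partial_Z=-\partial_\zeta$ and $\Re\zeta=\frac12U^{-1}$. Let
\[
 f_\kappa=\det(U)^{-a}\det(\zeta)^{-\ell}\,C_\kappa(T'\zeta^{-1}).
\]
Proposition~\ref{prop:shift}, together with \eqref{eq:zonal} and~\eqref{eq:cayley}, gives
\[
 \cK_Nf_\kappa=\frac{(\ell+N)_\kappa}{(\ell)_\kappa}\,\det(U\zeta)^{-N}f_\kappa .
\]
We slash this identity with the inversion $Z\mapsto-Z^{-1}$. By~\eqref{eq:action}, the inversion sends $\zeta$ to $4\pi^2\zeta^{-1}$ and $U$ to $(4\pi^2)^{-1}\zeta(I-U\zeta)$. So $\det(U\zeta)$ becomes $\det(I-U\zeta)$, and $f_\kappa$ becomes a nonzero constant multiple of $\det(\zeta)^{-\alpha}\det(I-U\zeta)^{-a}C_\kappa(T'\zeta)$. Now use $e(T'Z)=\sum_\kappa C_\kappa(-T'\zeta)/|\kappa|!$ and Kummer's relation. We obtain
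\[
 \cK_NF_0=F_N,\qquad F_N:=\det(\zeta)^{-\alpha}\det(I-U\zeta)^{-a-N}\,\Lambda_N(-\zeta)\,e(T'Z).
\]

For large $\alpha$, the functions $F_0$ and $F_N$ and their derivatives are integrable in $X$, locally uniformly in $Y$; note that $I-U\zeta=U\bar\zeta$. Hence $\cK_N$ commutes with the Fourier transform
\[
 \int_{\Sym_n(\RR)}F_N(Z+X')\,e(-SX')\,dX'
 =e(SZ)\int_{\Sym_n(\RR)}\frac{e^{\tr(T\zeta)}\,\Lambda_N(-\zeta)}{\det(\zeta)^{\alpha}\det(I-U\zeta)^{a+N}}\,dX .
\]
Insert $\det(I-U\zeta)^{-a-N}=\int e^{\tr(\Xi\zeta)}d\gamma_{a+N,U}(\Xi)$. The resulting double integral converges absolutely. Laplace inversion in~\eqref{eq:laplace} gives $\int e^{\tr(\Xi\zeta)}\det(\zeta)^{-\alpha}dX=c_\alpha\det(\Xi)^{-b}$ for $\Xi>0$, with $c_\alpha\ne0$. Applying $\Lambda_N(-\partial_\Xi)$ to this formula, we see that the Fourier transform of $F_N$ equals
\[
 c_\alpha\,e(SZ)\int g_N(T+\Xi)\,d\gamma_{a+N,U}(\Xi).
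\]
For $N=0$ this is $c_\alpha\,e(SZ)\phi_{a,b}(U)$.
\end{proof}

\subsection{Peak functions}

For the rest of this section, assume that
\begin{equation}\label{eq:positive}
 b=\tfrac12\qquad\text{or}\qquad b>\rho-1 .
\end{equation}
Then $\mu_b$ is a positive measure and $(b)_\kappa\ge0$. By \eqref{eq:laplace} and~\eqref{eq:gN},
\[
 d\nu_N(V):=g_N(T)^{-1}\Lambda_N(V)\,e^{-\tr(TV)}\,d\mu_b(V)
\]
is a probability measure, whose Laplace transform at $\Xi>-T$ is $g_N(T+\Xi)/g_N(T)$. For $\Re U>0$, set
\begin{equation}\label{eq:psi}
 \psi_N(U):=\int\frac{g_N(T+\Xi)}{g_N(T)}\,d\gamma_{a+N,U}(\Xi)=\int\det(I+UV)^{-a-N}\,d\nu_N(V).
\end{equation}
The two integrals agree for $U>0$ by~\eqref{eq:laplace}, and in general by holomorphy. Propositions~\ref{prop:extension} and~\ref{prop:exact} show that
\begin{equation}\label{eq:KNP}
 \cK_NP_{a,b}=g_N(T)\,\cP(\psi_N).
\end{equation}

\begin{lemma}\label{la:peak}
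There is a constant $c>0$ such that the following hold, uniformly for $N\ge2$ and $\Re U>0$.
\begin{enumerate}
\item[(1)] $g_N(T)\gg e^{cN}$.
\item[(2)] $0\le1-\psi_N(U)\ll N^2\|U\|$ if $U$ is real.
\item[(3)] $|\psi_N(U)|\le\psi_N(\Re U)\ll\det(I+N\Re U)^{-b}$.
\item[(4)] If $b>\rho-1$ and $0<\eta<1$, then
\[
 |\psi_N(U)|\ll\big(1+\|U\|^2\big)^{-N/2}+e^{-c\eta N}\det(I+\Re U)^{-(1-\eta)b}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\lambda>0$ be an eigenvalue of $T'T^{-1}$. Replacing the other eigenvalues by $0$ in~\eqref{eq:gN}, we find that
\[
 \det(T)^b\,g_N(T)\ge\sum_{j=0}^N\binom Nj\frac{(b)_j}{(\ell)_j}\lambda^j\ge N^{-O(1)}(1+\lambda)^N .
\]

(2) The function $t\mapsto g_N(tT)$ is a nonnegative combination of powers $t^{-nb-j}$ with $0\le j\le nN$. Differentiation at $t=1$ gives $\int\tr(TV)\,d\nu_N\le n(b+N)$. Now use
\[
 0\le1-\det(I+UV)^{-a-N}\le(a+N)\tr(UV).
\]

(3) The first inequality follows from $|\det(I+UV)|\ge\det(I+V\Re U)$. By monotonicity of $C_\kappa$, we have $g_N(T+\Xi)/g_N(T)\le\det(T)^b\det(T+\Xi)^{-b}$ for $\Xi\ge0$. Hence $\psi_N\le\det(T)^b\phi_{a+N,b}$ for real arguments, and Lemma~\ref{la:size} applies.

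(4) If $V\ge I$, put $U'=V^{1/2}UV^{1/2}$. Then
\[
 |\det(I+UV)|^2=\det\big(I+2\Re U'+U'^*U'\big)\ge1+\|U'\|^2\ge1+\|U\|^2 .
\]
So these $V$ contribute at most the first term to~\eqref{eq:psi}. Let $\mathcal E$ be the set of the remaining~$V$. Its contribution is at most
\[
 \min\big(\nu_N(\mathcal E),\psi_N(\Re U)\big)\le\nu_N(\mathcal E)^\eta\,\psi_N(\Re U)^{1-\eta}.
\]
By (3), it remains to show that $\nu_N(\mathcal E)$ decays exponentially.

If $V\in\mathcal E$, then $V[x_0]<1$ for some unit vector $x_0$. Thus $V[x]\le4$ whenever $|x-x_0|\le(1+\tr V)^{-1/2}$. For fixed $0<\epsilon<1$, it follows that $\int_{|x|=1}e^{\epsilon\tr(TV)-V[x]}\,dx\gg1$ on $\mathcal E$. Therefore
\[
 \nu_N(\mathcal E)\ll\max_{|x|=1}\frac{g_N(T_x)}{g_N(T)},\qquad T_x:=(1-\epsilon)T+x\rT x .
\]
Since $b,\ell>\rho-1$, the quotients $(b)_\kappa/(\ell)_\kappa$ with $\kappa_1\le N$ lie between two fixed powers of~$N$. Hence
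\[
 \frac{g_N(T_x)}{g_N(T)}\le N^{O(1)}\bigg(\frac{\det(I+T'T_x^{-1})}{\det(I+T'T^{-1})}\bigg)^N .
\]
At $\epsilon=0$ the quotient in parentheses is $(1+S^{-1}[x])/(1+T^{-1}[x])<1$. For small $\epsilon>0$, its maximum over the unit sphere is still less than~$1$.
\end{proof}

\subsection{The limit formula}

\begin{proposition}\label{prop:limit}
Assume~\eqref{eq:positive}. For every $Z\in\HS$,
\[
 \lim_{N\to\infty}\cP(\psi_N)\big(Z,N^{-3}U_Z\big)=\Theta(Z):=\sum_{A\in\GL_n(\ZZ)}e\big(S[A]\,Z\big).
\]
\end{proposition}
\begin{proof}
Put $\delta=N^{-3}$ and $U=\delta U_Z$, with $N\ge2$. Then $r(Z,U)=1-\delta$, and \eqref{eq:action} gives
\begin{equation}\label{eq:UM}
 U_M=\delta\,U_{M\bullet Z}+\frac{1-\delta}{2\pi i}\,J\rT C,\qquad
 \Re U_M=\delta\,U_{M\bullet Z}+\frac{1-\delta}{2\pi}\,CY\rT C .
\end{equation}
The cosets with $C=0$ correspond to $A\in\GL_n(\ZZ)$. As $w$ is even, their terms are $e(S[A]Z)\,\psi_N(\delta U_{M\bullet Z})$. By Lemma~\ref{la:peak}(2) and dominated convergence, their sum tends to $\Theta(Z)$. We show that the sum over $C\ne0$ tends to zero.

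Suppose that $b=\frac12$, so that $w>2n-1$. By \eqref{eq:UM} and Lemma~\ref{la:peak}(3),
\[
 \psi_N(U_M)\ll\det(I+NC\rT C)^{-1/2}.
\]
So each term tends to zero, and Lemma~\ref{la:boundary}(2) provides a majorant independent of~$N$.

Suppose that $b>\rho-1$. Choose $\eta$ so that $\sigma:=\frac w2+(1-\eta)b>n$, and apply Lemma~\ref{la:peak}(4). Since $\det(I+\Re U_M)\ge\delta^n\det U_{M\bullet Z}$, the second term there contributes
\[
 \ll e^{-c\eta N}N^{3nb}\,\Sigma_{\sigma,c'}(Z)
\]
for some $c'>0$, which tends to zero. For the first term, \eqref{eq:UM} and Lemma~\ref{la:boundary}(1) give
\[
 \|U_M\|\ge\max\big(\|\Re U_M\|,\|\Im U_M\|\big)\gg\|J\rT C\|\gg\max\big(1,|\det J|^{1/n}\big).
\]
Fix $x>0$ with $w+x>2n$. For large $N$ we obtain $(1+\|U_M\|^2)^{-N/2}\ll e^{-c''N}|\det J|^{-x}$ with $c''>0$. The first term thus contributes $\ll e^{-c''N}\,\Sigma_{(w+x)/2,c'}(Z)$, which also tends to zero.
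\end{proof}

\section{Modules generated by Poincar\'e series}\label{sec:modules}

\subsection{Hecke operators}

Fix a prime $p$. By a \emph{Hecke operator of order $d$} we mean a linear combination of double cosets $\Gamma M\Gamma$, with $M\in\Sp_n(\QQ)$ and $p^dM$ integral, in which the double coset of $M_d:=\diag(p^dI,p^{-d}I)$ has a nonzero coefficient. The identity has order~$0$.

\begin{proposition}\label{prop:infinite}
Let $(a,b)$ be admissible and satisfy~\eqref{eq:positive}, and let $\cT$ be a Hecke operator of order $d\ge0$. Then $\cT P_{a,b}$ is not $\cZ$-finite.
\end{proposition}
\begin{proof}
Every coset $\Gamma M$ in $\cT$ has a representative $\left(\begin{smallmatrix}A&B\\0&D\end{smallmatrix}\right)$. We use these representatives to let $\cT$ act on~$\Theta$. The Fourier indices of $\Theta|_wM$ have determinant $\det(S)\det(D)^{-2}$. Since $p^dD$ is integral, we have $|\det D|\ge p^{-nd}$. If equality holds, then $p^dD$ is unimodular, and $\Gamma M=\Gamma M_d$ because $p^dB$ is integral. So only $M_d$ contributes to the coefficient of $e(p^{2d}SZ)$ in $\cT\Theta$, and $\cT\Theta\ne0$.

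Choose $Z$ with $\cT\Theta(Z)\ne0$, and put $F=\cT P_{a,b}$. By~\eqref{eq:KNP}, the function $\cK_NF=g_N(T)\,\cT\cP(\psi_N)$ extends holomorphically to~$\cD$. A matrix $M$ with $C=0$ sends $(Z,\delta U_Z)$ to $(M\bullet Z,\delta U_{M\bullet Z})$. Proposition~\ref{prop:limit} and Lemma~\ref{la:peak}(1) therefore give, for large~$N$,
\begin{equation}\label{eq:exponential}
 \big|(\cK_NF)(Z,N^{-3}U_Z)\big|\gg e^{cN}.
\end{equation}

Suppose that $\cZ F$ is finite dimensional, and fix a norm on it. The numerator and the denominator of the $j$-th factor in~\eqref{eq:KN} are monic polynomials of degree $2n$ in~$j$. Hence this factor acts on $\cZ F$ as $1+O(1/j)$, and $\|\cK_NF\|\le N^{O(1)}$. Choose a basis $\cK_{N_1}F,\dots,\cK_{N_h}F$ of the span of all $\cK_NF$. Then
\[
 \cK_NF=\sum_{i=1}^hx_{N,i}\,\cK_{N_i}F,\qquad|x_{N,i}|\le N^{O(1)}.
\]
This identity extends from $\HS$ to $\cD$. By~\eqref{eq:growth}, each of the finitely many functions $\cK_{N_i}F$ is bounded by $N^{O(1)}$ at $(Z,N^{-3}U_Z)$. This contradicts~\eqref{eq:exponential}.
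\end{proof}

\subsection{Walls and non-integral parameters}\label{ssec:walls}

Let $n=2$. As in~\cite{BRW}, a $(\frakg,K)$-module has a vertical wall if the first entries of the highest weights of its $K$-types are bounded on one side.

\begin{lemma}\label{la:wall}
If $F$ has weight $m$ and $\cL F=0$, then every $K$-type $(\lambda_1,\lambda_2)$ of $\cU(\frakg)F$ satisfies $\lambda_1\ge m$.
\end{lemma}
\begin{proof}
The quotient of $\cU(\frakp^-)$ by the determinant has the $K$-types $(0,-2j)$ with $j\ge0$. So those of $\cU(\frakp^-)F$ are among the $(m,m-2j)$. Tensoring with the polynomial representation $\cU(\frakp^+)$ does not decrease the first entry.
\end{proof}

For any $\sigma\in\CC$, the function $(\det Y/y_{11})^\sigma e^{2\pi iz_{11}}$ is a multiple of $u_{22}^{-\sigma}e^{2\pi iz_{11}}$, and so $\cL$ annihilates it. In weight $m$ it has Harish-Chandra parameter $(m-1,2\sigma+m-2)$. It lies in a generalized principal series induced from a holomorphic discrete series on the Klingen parabolic; see~\cite{Mi} for these representations. Thus a wall and a scalar $K$-type do not force the parameter to be integral. Integrality is the first step in the proof of Proposition~4.4 of~\cite{BRW} (in the numbering of the arXiv version), on which their main theorem rests. Theorem~\ref{thm:II} shows that this step also fails for cuspidal representations.

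\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:I}]
Let $a=\beta$, $b=\rho-\alpha<1$, and $w=k+\ell$. By \eqref{eq:seed} and Lemma~\ref{la:size},
\[
 \det(Y)^{w/2}\,\big|\Psi_{\alpha,\beta}(T;Z)\,e(T'Z)\big|\gg\det(Y)^{w/2+b}e^{-c\tr Y}
\]
for some $c>0$. If $\frac w2+b\le n$, Lemma~\ref{la:majorant} shows that $\bbP$ converges absolutely at no point. Otherwise $(a,b)$ is admissible and $\bbP$ is a positive multiple of $P_{a,b}$. Then Proposition~\ref{prop:extension} completes the proof of~(1).

If (i) holds, then $\det(T+\Xi)^{-b}$ is a polynomial in $\Xi$. By~\eqref{eq:laplace}, the moments of $\gamma_{a,U}$ are polynomials in $U$, which gives~(ii). Termwise differentiation and~\eqref{eq:action} show that (ii) implies~(iii). By Lemma~\ref{la:finite}, (iii) implies~(iv).

Assume that (i) fails. Since $b<1$, either $b\in\frac12-\ZZ_{\ge0}$ or $2b\notin\ZZ$. Choose $j\ge0$ with $b+j=\frac12$ in the first case, and with $b+j>\rho-1$ in the second. In both cases $\langle a+i\rangle\langle b+i\rangle\ne0$ for $0\le i<j$. By~\eqref{eq:lowerP}, $\cL^j\bbP$ is a nonzero multiple of $P_{a+j,b+j}$. This function is not $\cZ$-finite, by Proposition~\ref{prop:infinite} with $\cT=1$. As $\cL$ commutes with $\cZ$, (iv) fails.

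For $n=2$ and $(\alpha,\beta)=(k+1,1)$, the range of convergence is $\ell>k+3$, and $\alpha-\rho=k-\frac12$ is not an integer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:II}]
Here $(a,b)=(1,\frac12-k)$. Put $m=\ell-k$ and $F=\cL^k\bbP$. By~\eqref{eq:lowerP}, $F$ is a nonzero multiple of $P_{k+1,1/2}$ and has weight~$m$. It is nonzero by Proposition~\ref{prop:infinite}, and $\cL F=0$ because $\langle\frac12\rangle=0$. By~\eqref{eq:growth}, both $\bbP$ and $F$ are bounded on $\Gamma\backslash G$, hence square-integrable.

The orthogonal projection onto an irreducible subrepresentation commutes with $G$, and so with~$\cL$. If the projection $\bbP'$ of $\bbP$ is nonzero, let $j\le k$ be maximal with $\cL^j\bbP'\ne0$. By~\eqref{eq:RL}, this vector is annihilated by $H(k+\ell-2j-1)$. This proves~(1).

For (2), write $F=F_{\mathrm{cusp}}+F_{\mathrm{res}}+F_{\mathrm{cont}}$ according to Langlands' spectral decomposition~\cite{La}, which is compatible with Hecke operators. Since $H(m-1)F=0$, only parameters with an entry $\pm(m-1)$ contribute.

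By Kim's classification~\cite{Ki}, residual representations have parameters of the form $(s+\frac12,s-\frac12)$ or $(s,1)$. Only finitely many of these have an entry $\pm(m-1)$. So $F_{\mathrm{res}}$ is $\cZ$-finite.

The continuous spectrum is a sum of direct integrals with respect to Lebesgue measure in real variables $t,t'$. The parameters are $(it,it')$, $(s+it,s-it)$, and $(s,it)$ for the Borel, Siegel, and Klingen parabolic, respectively. In the last case, $s$ is the parameter of a Hecke eigenrepresentation $\pi$ in the discrete spectrum of $\SL_2(\ZZ)\backslash\SL_2(\RR)$. The Satake parameters at $p$ are then $(x_\pi,p^{it})$, with $x_\pi$ independent of~$t$. The element $H(m-1)$ vanishes on a set of positive measure only in the Klingen case with $s=\pm(m-1)$. The corresponding $\pi$ come from elliptic cusp forms of weight $m$ and their conjugates, so there are finitely many.

Let $q$ be a monic polynomial that vanishes at the corresponding numbers $x_\pi+x_\pi^{-1}$, and let $d$ be its degree. Let $\cT$ be the Hecke operator at $p$ with Satake transform
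\[
 q(x_1+x_1^{-1})\,q(x_2+x_2^{-1}).
\]
Then $\cT F_{\mathrm{cont}}=0$. The Satake isomorphism is triangular for the dominance order, with nonzero diagonal entries~\cite{Gr}. Our transform has highest term $(x_1x_2)^d$, so $\cT$ has order~$d$.

If $F_{\mathrm{cusp}}$ involved only finitely many infinitesimal characters, then $\cT F=\cT F_{\mathrm{cusp}}+\cT F_{\mathrm{res}}$ would be $\cZ$-finite. This contradicts Proposition~\ref{prop:infinite}. Hence $F$ has nonzero components in cuspidal representations with parameter $(m-1,s)$ for infinitely many~$s$. So does $\bbP$, since $F=\cL^k\bbP$.

On these components the weight $m$ Laplace operator has eigenvalue $(m-2)^2-s^2$, up to a fixed positive factor. This operator is nonnegative, and its cuspidal spectrum is discrete. Therefore $s^2$ is real and tends to $-\infty$. Each of these representations contains the $K$-type $(m,m)$ and has a vertical wall by Lemma~\ref{la:wall}. Finally, the cuspidal projection of $\bbP$ is not $\cZ$-finite, so it is not almost holomorphic by Lemma~\ref{la:finite}.
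\end{proof}

\end{document}
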